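\documentclass{amsart}
\usepackage{a4wide,amssymb,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Ln}{\mathcal L^n}
\newcommand{\cO}{\overline\Omega}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\title[Convex integrands of linear growth]{Equivalence of weak and variational solutions for general convex integrands of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that weak and variational solutions of the parabolic Cauchy--Dirichlet problem coincide for every convex Carath\'eodory integrand $f(x,\xi)$ of linear growth, with boundary values that are merely integrable in space and time. This removes the differentiability, homogeneity, symmetry and continuity assumptions from a theorem of Elenius and extends it to systems. The integrand may also depend on time, subject to a one-sided condition. For arbitrary time dependence the equivalence is false, and for weighted total variation flows with a moving interface our condition is necessary and sufficient. We also obtain existence, uniqueness and a quantitative stability estimate.
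\end{abstract}
\maketitle

\section{Introduction}
The subject of this article is the problem
\begin{equation}\label{PDE}
\begin{cases}
\partial_tu=\div z,\quad z\in\partial_\xi f(x,t,Du)&\text{in }\Omega_T=\Omega\times(0,T),\\
u=g&\text{on }\Sigma_T=\partial\Omega\times(0,T),\\
u(\cdot,0)=u_0&\text{in }\Omega,
\end{cases}
\end{equation}
for $u:\Omega_T\to\R^N$. Throughout, $\Omega\subset\R^n$ is a bounded Lipschitz domain, $u_0\in L^2(\Omega;\R^N)$ and $g\in L^1(\Sigma_T;\R^N)$. The integrand is measurable in $(x,t)$, convex in $\xi\in\R^{N\times n}$, and satisfies
\begin{equation}\label{growth}
\lambda|\xi|\le f(x,t,\xi)\le\Lambda(1+|\xi|)
\end{equation}
with $\lambda,\Lambda>0$. The basic example is the total variation flow, where $f=|\xi|$.

Since $Du(t)$ is only a measure, \eqref{PDE} needs an interpretation, and two are in use. Variational solutions are defined by an inequality for the energy. They were introduced by Lichnewsky and Temam \cite{LT} and developed for time-dependent boundary values in \cite{BDS,BDSS}. Weak solutions come with a field $z$, which is tied to $Du$ through the pairing of Anzellotti \cite{A}; see \cite{ACM,Moll}.

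When neither $f$ nor $g$ depends on time, semigroup theory gives $\partial_tu(t)\in L^2$, and it remains to describe the subdifferential of the energy. G\'orny and Maz\'on \cite{GM} did this for continuous integrands that need not be differentiable. Meyer \cite{M} did it for systems, general first-order operators, and integrands that are only measurable in $x$. The autonomous case of our equivalence theorem is therefore essentially known. These arguments do not apply when $g$ is irregular in time.

For time-dependent $g$, Kinnunen and Scheven \cite{KS} proved that the two notions agree for the total variation flow, assuming $\partial_tu\in L^2(\Omega_T)$. The closest earlier work is that of Elenius \cite{E}, who defined weak solutions without any time derivative. That paper considers $N=1$ and $f=f(x,\xi)$ with a continuous, symmetric recession function $f^\infty$, and proves the equivalence in two cases. In the first, $f$ is differentiable in $\xi$ and $f^\infty$ is differentiable for $\xi\ne0$ \cite[Proposition 5.5]{E}. In the second, $f$ is $1$-homogeneous and differentiable for $\xi\neq0$ \cite[Corollary 6.5]{E}. This excludes the crystalline integrand $\sum_i|\xi_i|$, the integrand $|\xi|+\sqrt{1+|\xi|^2}$, and discontinuous weights. Whether the stability theorem behind the second case holds without homogeneity is left open in \cite[Section 6]{E}.

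Our main result, Theorem \ref{thm:main}, proves the equivalence for every $N$, every $g\in L^1(\Sigma_T;\R^N)$ and every $f(x,\xi)$ that is measurable in $x$, convex in $\xi$ and satisfies \eqref{growth}. The energy is understood by relaxation, and under the assumptions of \cite{E} our definitions agree with the ones given there. The theorem also allows $f$ to depend on time. With $f_h(x,t,\xi)=\frac1h\int_t^{t+h}f(x,s,\xi)\,ds$, we require that for a.e.\ $t$ and every $\epsilon>0$
\begin{equation}\label{H}
\lim_{h\downarrow0}\int_\Omega\sup_\xi\big(f_h(x,t,\xi)-f(x,t,\xi)-\epsilon|\xi|\big)_+\,dx=0.\tag{H}
\end{equation}
This holds if $f$ is independent of $t$ or nonincreasing in $t$. It also holds with merely measurable dependence on $t$ if the recession function exists and is continuous at each time (Lemma \ref{lem:H}). Under \eqref{H} the solution exists, is unique, and depends on $(f,g,u_0)$ continuously in $C([0,T];L^2)$ with an explicit estimate (Theorems \ref{thm:exist} and \ref{thm:stab}). This answers the stability question of \cite{E}.

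One would like to drop \eqref{H}, but the resulting statement is false. Theorem \ref{thm:sharp} treats $f=a(x,t)|\xi|$, where $a$ is continuous on each side of a moving $C^1$ interface. In this class, equivalence, uniqueness and \eqref{H} each hold on all cylinders if and only if the phase with the larger coefficient never advances. For instance, all three hold for $a=1+\chi_{\{x_n<-t\}}$ and fail for $a=1+\chi_{\{x_n<t\}}$. Outside this class we prove only that \eqref{H} is sufficient.

The proof has two steps. The Hahn--Banach theorem first turns the variational inequality into a field $z$ and one global energy inequality. This inequality is of the kind in the principle of Brezis, Ekeland and Nayroles \cite{BE,N}, whose duality theory in $W^{1,p}$, $p>1$, is developed in \cite{AKK}. The idea of obtaining $z$ by duality is that of \cite{BS,GM,KS,M}. Forward difference quotients in time then give the opposite inequality locally, so that equality holds everywhere. Their error term has a favourable sign, which is why a one-sided hypothesis suffices. One-sided conditions in time are familiar from the theory of time-dependent subdifferentials \cite{K}.

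\section{Preliminaries}
\subsection{Functions of bounded variation}
Let $H=L^2(\Omega;\R^N)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Put $X=\BV(\Omega;\R^N)\cap H$ and $W=W^{1,1}(\Omega;\R^N)\cap H$. We write $\nu$ for the outer normal, $\tr w$ for the trace, and $\nabla w$ for the density of the absolutely continuous part of $Dw$. Matrices carry the Euclidean product. Lebesgue measure and $\mathcal H^{n-1}$ are omitted from integrals. A \emph{weight} is a nonnegative function in $C^1(\cO)$. We fix $\eta_k\in C_0^\infty(\Omega)$ with $0\le\eta_k\uparrow1$ in $\Omega$.

For $w\in X$ and $\gamma\in L^1(\partial\Omega;\R^N)$ define a measure on $\cO$ by
\[
D_\gamma w=Dw+(\gamma-\tr w)\otimes\nu\;\mathcal H^{n-1}|_{\partial\Omega}.
\]
A sequence $w_j\in W$ is \emph{admissible} for $(w,\gamma)$ if $w_j\to w$ in $H$ and $\tr w_j\to\gamma$ in $L^1(\partial\Omega)$. The following facts are standard.

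\begin{lemma}\label{lem:approx}
Let $w\in H$ and $\gamma\in L^1(\partial\Omega;\R^N)$.
\begin{enumerate}[(i)]
\item If $w_j$ is admissible for $(w,\gamma)$ and $\nabla w_j$ is bounded in $L^1$, then $w\in X$ and $\nabla w_j\Ln\to D_\gamma w$ weakly* on $\cO$.
\item There is an admissible sequence $\psi_j$ for $(0,\gamma)$ such that $\limsup_j\|\nabla\psi_j\|_{L^1}\le\|\gamma\|_{L^1}$ and $\psi_j=0$ where $\dist(\cdot,\partial\Omega)>1/j$.
\item If $w\in X$, some admissible sequence for $(w,\gamma)$ satisfies $\int_\Omega\sqrt{1+|\nabla w_j|^2}\to|(\Ln,D_\gamma w)|(\cO)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows by integration by parts. For Lipschitz $\gamma$, the functions $(1-\dist(\cdot,\partial\Omega)/\epsilon)_+\gamma$ give (ii), since
\[
\limsup_{\epsilon\downarrow0}\frac1\epsilon\int_{\Omega\cap\{\dist(\cdot,\partial\Omega)<\epsilon\}}|\gamma|\le\int_{\partial\Omega}|\gamma|
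\]
by \cite[Lemma 7.2]{CDLP}. A diagonal argument gives (ii) in general. For (iii), take the usual smooth approximations of $w$, which keep the trace and converge area-strictly and in $H$ (\cite[Lemma 1]{KR}, \cite[Lemma 3.1]{E}). Add the sequence from (ii) for $\gamma-\tr w$. This gives the upper bound for the limit, and (i) gives the lower bound.
\end{proof}

We use the results of \cite{A}; see \cite[Section 3]{M} for systems. Let $\sigma\in L^\infty(\Omega;\R^{N\times n})$ with $\div\sigma\in H$, and let $w\in X$. There is a normal trace $[\sigma,\nu]$, linear in $\sigma$, with $|[\sigma,\nu]|\le\|\sigma\|_\infty$. There is also a measure $(\sigma,Dw)$ on $\Omega$, with $|(\sigma,Dw)|\le\|\sigma\|_\infty|Dw|$ and absolutely continuous part $\sigma\cdot\nabla w\,\Ln$. Green's formula states that, for $\phi\in C^1(\cO)$,
\begin{equation}\label{green}
\begin{split}
P_\gamma(\sigma,w;\phi)&:=-\langle\div\sigma,\phi w\rangle-\int_\Omega\sigma\cdot(w\otimes\nabla\phi)+\int_{\partial\Omega}\phi\,\gamma\cdot[\sigma,\nu]\\
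&\phantom{:}=\int_\Omega\phi\,d(\sigma,Dw)+\int_{\partial\Omega}\phi\,(\gamma-\tr w)\cdot[\sigma,\nu].
\end{split}
\end{equation}
The quantity $P_\gamma$ is the pairing up to the boundary used in \cite[Section 3]{KS}. It satisfies
\begin{equation}\label{Pbound}
|P_\gamma(\sigma,w;\phi)|\le\|\sigma\|_\infty\int_{\cO}|\phi|\,d|D_\gamma w|.
\end{equation}
Applying \eqref{green} to the members of an admissible sequence for $(w,\gamma)$ gives
\begin{equation}\label{Plimit}
P_\gamma(\sigma,w;\phi)=\lim_{j\to\infty}\int_\Omega\phi\,\sigma\cdot\nabla w_j .
\end{equation}

\subsection{Function of a measure}
Convexity and \eqref{growth} imply that $f$ is $\Lambda$-Lipschitz in $\xi$. The conjugate $f^*(x,t,z)=\sup_\xi\{z\cdot\xi-f(x,t,\xi)\}$ is at least $-\Lambda$, and is finite only if $|z|\le\Lambda$.

In this subsection time is fixed and omitted. For $w\in H$ and a weight $\phi$ put
\[
F_\gamma(w;\phi)=\inf\Big\{\liminf_{j\to\infty}\int_\Omega\phi f(x,\nabla w_j):\ w_j\text{ admissible for }(w,\gamma)\Big\},\qquad F_\gamma(w)=F_\gamma(w;1).
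\]
If $\mathcal D$ is a countable dense subset of $W$, then
\begin{equation}\label{supinf}
F_\gamma(w;\phi)=\sup_{k\in\mathbb N}\inf_{v\in\mathcal D}\Big\{\int_\Omega\phi f(x,\nabla v)+k\|v-w\|+k\|\tr v-\gamma\|_{L^1}\Big\},
\end{equation}
because near-minimizers form an admissible sequence whenever the right side is finite.

An explicit formula is available under the recession hypothesis of \cite{E}:
\begin{equation}\label{R}
f^\infty(x,\xi)=\lim_{y\to x,\ \zeta\to\xi,\ r\downarrow0}rf(y,\zeta/r)\quad\text{exists and is continuous for }x\in\cO,\ \xi\ne0.\tag{R}
\end{equation}
For a measure $m=m^a\Ln+m^s$ on $\cO$ one then sets
\[
f(m)=f(x,m^a)\Ln+f^\infty\Big(x,\frac{dm^s}{d|m^s|}\Big)|m^s|.
\]
We use Reshetnyak's theorems in the following form; see \cite{KR} and \cite[Theorem 3.10]{BS}. If \eqref{R} holds and $m_j\to m$ weakly* on $\cO$, then $f(m)(\cO)\le\liminf_jf(m_j)(\cO)$. If also $|(\Ln,m_j)|(\cO)\to|(\Ln,m)|(\cO)$, then $f(m_j)\to f(m)$ weakly*.

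Relaxed functionals of rough integrands are studied in \cite{BD,M}. We include a proof of the version we need.

\begin{lemma}\label{lem:relax}
The functional $F_\gamma$ is convex and lower semicontinuous on $H$, and finite exactly on $X$. Let $w\in X$.
\begin{enumerate}[(i)]
\item There is a unique measure $\mu$ on $\cO$ with $F_\gamma(w;\phi)=\int\phi\,d\mu$ for all weights $\phi$. Some admissible sequence, called a recovery sequence, satisfies $f(x,\nabla w_j)\Ln\to\mu$ weakly*.
\item We have $\lambda|D_\gamma w|\le\mu\le\Lambda(\Ln+|D_\gamma w|)$. Under \eqref{R}, $\mu=f(D_\gamma w)$.
\item The restriction $\mu|_\Omega$ does not depend on $\gamma$. Adding $\psi\in C_0^\infty(\Omega;\R^N)$ to $w$ does not change $\mu|_{\partial\Omega}$, and increases $F_\gamma(w)$ by at most $\Lambda\|\nabla\psi\|_{L^1}$. Moreover,
\begin{equation}\label{Flip}
F_{\gamma'}(w)\le F_\gamma(w)+\Lambda\|\gamma'-\gamma\|_{L^1},\qquad
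F_\gamma(v)\le\int_\Omega f(x,\nabla v)+\Lambda\|\gamma-\tr v\|_{L^1}\quad(v\in W).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Convexity is inherited from $f$, lower semicontinuity follows from \eqref{supinf}, and the domain is identified by Lemma \ref{lem:approx}.

Choose an admissible sequence with $\int_\Omega f(x,\nabla w_j)\to F_\gamma(w)$ and such that $f(x,\nabla w_j)\Ln$ has a weak* limit $\mu$. Then $F_\gamma(w;\phi)\le\int\phi\,d\mu$. For the converse assume $\phi\le1$, and let $\tilde w_j$ be any admissible sequence. Then $v_j=\phi\tilde w_j+(1-\phi)w_j$ is admissible, and
\[
f(x,\nabla v_j)\le\phi f(x,\nabla\tilde w_j)+(1-\phi)f(x,\nabla w_j)+\Lambda|\nabla\phi||\tilde w_j-w_j|.
\]
Thus $\mu(\cO)\le\liminf_j\int_\Omega\phi f(x,\nabla\tilde w_j)+\int(1-\phi)\,d\mu$, which proves (i).

The lower bound in (ii) follows from Lemma \ref{lem:approx}(i). For the upper bound use the sequence of Lemma \ref{lem:approx}(iii), along which $|\nabla w_j|\Ln\to|D_\gamma w|$ weakly*. Under \eqref{R} the same sequence gives $\mu\le f(D_\gamma w)$, and lower semicontinuity gives the opposite inequality for the total masses.

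For (iii), add to an admissible sequence either $\psi$ or the boundary layers of Lemma \ref{lem:approx}(ii) for $\gamma'-\gamma$. The first operation has no effect on weights vanishing on the support of $\psi$, and the second has none on compactly supported weights. The inequalities follow from the Lipschitz bound on $f$. For the last one, start from the constant sequence $v$.
\end{proof}

\subsection{Definition of variational and weak solutions}
Let $F_t(w)$ and $\mu_{t,w}$ be the functional and the measure associated with $f(\cdot,t,\cdot)$ and $\gamma=g(t)$. Put $B_t(w)=\mu_{t,w}(\partial\Omega)$, so that
\begin{equation}\label{Bbound}
0\le B_t(w)\le\Lambda\int_{\partial\Omega}|g(t)-\tr w|.
\end{equation}
Let $\K=L^1_{w^*}(0,T;\BV(\Omega;\R^N))\cap L^\infty(0,T;H)$. It consists of the maps $u\in L^\infty(0,T;H)$ with $\int_0^T|Du(t)|(\Omega)\,dt<\infty$. By \eqref{supinf}, $t\mapsto\mu_{t,u(t)}$ is weakly* measurable for $u\in\K$. We abbreviate $F_t(u(t))$ to $F_t(u)$, and similarly for $B_t$ and $\mu_{t,u}$.

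\begin{definition}\label{def:var}
A map $u\in\K$ is a \emph{variational solution} of \eqref{PDE} if, for every $v\in\K$ with $\partial_tv\in L^2(\Omega_T)$ and a.e.\ $\tau\in(0,T)$,
\[
\int_0^\tau F_t(u)\,dt\le\int_0^\tau F_t(v)\,dt+\iint_{\Omega_\tau}\partial_tv\cdot(v-u)+\tfrac12\|v(0)-u_0\|^2-\tfrac12\|(v-u)(\tau)\|^2.
\]
\end{definition}
The terms quadratic in $v$ cancel, so this inequality can be written as
\begin{equation}\label{VI}
\int_0^\tau F_t(u)\,dt+\tfrac12\|u(\tau)\|^2-\tfrac12\|u_0\|^2\le\int_0^\tau F_t(v)\,dt+L_\tau(v),
\end{equation}
where $L_\tau(v)=\langle u(\tau),v(\tau)\rangle-\langle u_0,v(0)\rangle-\iint_{\Omega_\tau}u\cdot\partial_tv$.

\begin{definition}\label{def:weak}
A map $u\in\K$ is a \emph{weak solution} of \eqref{PDE} if there is $z\in L^\infty(\Omega_T;\R^{N\times n})$ with $f^*(z):=f^*(x,t,z(x,t))\in L^1(\Omega_T)$ and the following properties.
\begin{enumerate}[(a)]
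\item For all $\varphi\in L^1(0,T;W^{1,1}(\Omega;\R^N))$ with compact support in time and $\partial_t\varphi\in L^2(\Omega_T)$,
\[
\iint_{\Omega_T}(z\cdot\nabla\varphi-u\cdot\partial_t\varphi)\le\int_0^T\big(B_t(u-\varphi)-B_t(u)\big)\,dt.
\]
\item For all $\varphi\in C_0^\infty(\Omega_T)$,
\[
\int_0^T\!\!\int_\Omega\varphi\,d\mu_{t,u}\,dt+\iint_{\Omega_T}\varphi f^*(z)=\frac12\iint_{\Omega_T}|u|^2\partial_t\varphi-\iint_{\Omega_T}z\cdot(u\otimes\nabla\varphi).
\]
\item $\frac1h\int_0^h\|u(t)-u_0\|^2\,dt\to0$ as $h\downarrow0$.
\end{enumerate}
\end{definition}
Under the assumptions of \cite{E}, Lemma \ref{lem:relax}(ii) gives $\mu_{t,w}|_\Omega=f(Dw)$ and $B_t(w)=\int_{\partial\Omega}|g(t)-\tr w|f^\infty(x,\nu)$. The definitions are then those of \cite{E}, except that $z\in\partial_\xi f(x,\nabla u)$ is required there. That inclusion implies $f^*(z)\in L^1$, and Corollary \ref{cor:classical} gives the converse for weak solutions.

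\section{Averaging in time}
A subscript $h>0$ denotes the forward average $\frac1h\int_t^{t+h}\cdot\,ds$. We start with two criteria for \eqref{H}.

\begin{lemma}\label{lem:H}
Each of the following implies \eqref{H}.
\begin{enumerate}[(i)]
\item There is $\omega$ with $\omega(0+)=0$ such that $f(x,s,\xi)\le f(x,t,\xi)+\omega(s-t)(1+|\xi|)$ for a.e.\ $x$, all $\xi$ and all $t<s$.
\item For a.e.\ $t$, the integrand $f(\cdot,t,\cdot)$ satisfies \eqref{R}.
\end{enumerate}
\end{lemma}
\begin{proof}
Case (i) is immediate. In case (ii), consider the maps
\[
t\mapsto f^\infty(\cdot,t,\cdot)\in C(\cO\times\{|\xi|=1\}),\qquad t\mapsto f(\cdot,t,\cdot)\in L^1(\Omega;C(\{|\xi|\le R\})),\quad R\in\mathbb N.
\]
They are bounded and measurable with values in separable Banach spaces. Let $t$ be a common Lebesgue point at which \eqref{R} holds. Convexity gives $f\le f^\infty+\Lambda$, so for small $h$
\[
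f_h(x,t,\xi)\le f^\infty(x,t,\xi)+\tfrac\epsilon2|\xi|+\Lambda.
\]
By \eqref{R} and compactness, the right side is at most $f(x,t,\xi)+\epsilon|\xi|$ for $|\xi|\ge R$, with $R$ independent of $x$ and $h$. The contribution of $|\xi|\le R$ to \eqref{H} tends to zero by the choice of $t$.
\end{proof}

We call $z\in L^\infty(\Omega_T;\R^{N\times n})$ a \emph{flux} of $u\in\K$ if $\partial_tu=\div z$ in the sense of distributions. Write $E_\phi(t)=\frac12\int_\Omega\phi|u(t)|^2$. The function $z^\nu$ below is the lateral normal trace of a divergence-free field in space-time; compare \cite{CF}.

\begin{lemma}\label{lem:flux}
Let $z$ be a flux of $u\in\K$. After a change on a null set of times, $u\in C([0,T];H)$. There is $z^\nu\in L^\infty(\Sigma_T;\R^N)$ such that, for $0\le s<\tau\le T$,
\begin{equation}\label{primitive}
\div\int_s^\tau z\,dt=u(\tau)-u(s),\qquad\Big[\int_s^\tau z\,dt,\nu\Big]=\int_s^\tau z^\nu\,dt.
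\end{equation}
For every weight $\phi$,
\begin{equation}\label{crude}
\Big|E_\phi(\tau)-E_\phi(s)+\int_s^\tau\!\!\int_\Omega z\cdot(u\otimes\nabla\phi)-\int_s^\tau\!\!\int_{\partial\Omega}\phi\,z^\nu\cdot\tr u\Big|\le\|z\|_\infty\int_s^\tau\!\!\int_\Omega\phi\,d|Du|\,dt.
\end{equation}
\end{lemma}
\begin{proof}
The equation and the bound in $L^\infty(0,T;H)$ give a weakly continuous representative on $[0,T]$ satisfying the first identity in \eqref{primitive}. The map $\tau\mapsto[\int_0^\tau z\,dt,\nu]$ is Lipschitz into $L^\infty(\partial\Omega)\subset L^2(\partial\Omega)$. Its derivative in $L^2(\partial\Omega)$ is the required $z^\nu$.

Put $\bar u(t)=\frac12(u(t)+u(t+h))$. Then $E_\phi(t+h)-E_\phi(t)=h\langle\div z_h(t),\phi\bar u(t)\rangle$. By \eqref{green}, for a.e.\ $t<T-h$,
\[
\frac{E_\phi(t+h)-E_\phi(t)}h+\int_\Omega z_h\cdot(\bar u\otimes\nabla\phi)-\int_{\partial\Omega}\phi\,z^\nu_h\cdot\tr\bar u=-\int_\Omega\phi\,d(z_h,D\bar u).
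\]
Integrate over $(s,\tau)$ and let $h\downarrow0$. The averages $z_h$, $z_h^\nu$ converge boundedly in measure, and $\bar u$, $\tr\bar u$ converge in $L^1$. This proves \eqref{crude} when $s,\tau$ are Lebesgue points of $E_\phi$.

Taking $\phi=1$, we see that $\|u\|^2$ agrees with some $e\in C([0,T])$ on a set of full measure. Fix any $t\in[0,T]$. Since $\|u(\cdot)\|_{\BV}$ is integrable, this set contains points $s_k\to t$ with $|s_k-t|\,\|u(s_k)\|_{\BV}\to0$. By \eqref{primitive} and \eqref{green},
\[
|\langle u(s_k)-u(t),u(s_k)\rangle|\le C\|z\|_\infty|s_k-t|\,\|u(s_k)\|_{\BV}\to0.
\]
Weak continuity now gives $e(t)=\lim_k\langle u(t),u(s_k)\rangle=\|u(t)\|^2$. Hence $u$ is strongly continuous, and \eqref{crude} holds for all $s<\tau$.
\end{proof}

From now on we use the continuous representative, and we set $u(t)=u(T)$, $z(t)=0$ and $z^\nu(t)=0$ for $t>T$. Then $\div z_h=\partial_tu_h$, and $u_h\to u$ uniformly in $H$. For $v\in W^{1,2}(0,T;H)$ it follows that
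\begin{equation}\label{byparts}
\lim_{h\downarrow0}\int_0^\tau\langle\div z_h,v\rangle\,dt=\langle u,v\rangle\Big|_0^\tau-\iint_{\Omega_\tau}u\cdot\partial_tv.
\end{equation}
If also $v\in L^1(0,T;W^{1,1})$, then \eqref{green} and \eqref{byparts} give
\begin{equation}\label{pargreen}
\iint_{\Omega_T}(z\cdot\nabla v-u\cdot\partial_tv)+\langle u,v\rangle\Big|_0^T=\iint_{\Sigma_T}z^\nu\cdot\tr v.
\end{equation}

The next lemma is the only place where \eqref{H} enters directly. It replaces the estimate of the pairing by the energy in \cite[Section 3]{KS}, which requires $\div z(t)\in L^2$.

\begin{lemma}\label{lem:fenchel}
Assume \eqref{H}, and let $z$ be a flux of $u\in\K$ with $f^*(z)\in L^1(\Omega_T)$. For every $v\in\K$, every weight $\phi$ and $0\le s<\tau\le T$,
\begin{equation}\label{fenchel}
\limsup_{h\downarrow0}\int_s^\tau P_{g(t)}(z_h(t),v(t);\phi)\,dt\le\int_s^\tau\Big(\int_{\cO}\phi\,d\mu_{t,v}+\int_\Omega\phi f^*(z)\Big)dt.
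\end{equation}
Moreover,
\begin{equation}\label{bfenchel}
\iint_{\Sigma_T}(g-\tr v)\cdot z^\nu\le\int_0^TB_t(v)\,dt.
\end{equation}
\end{lemma}
\begin{proof}
Put $q=f^*(z)$. Let $t$ be a Lebesgue point of $q:(0,T)\to L^1(\Omega)$ at which \eqref{H} holds and $v(t)\in X$. Fix $\epsilon>0$ and let $r_h$ be the integrand in \eqref{H}. Averaging Fenchel's inequality gives, for a.e.\ $x$ and all $\xi$,
\[
z_h(x,t)\cdot\xi\le f_h(x,t,\xi)+q_h(x,t)\le(1+\epsilon/\lambda)f(x,t,\xi)+r_h(x)+q_h(x,t).
\]
Insert the gradients of a recovery sequence for $\mu_{t,v}$ and use \eqref{Plimit}:
\[
P_{g(t)}(z_h(t),v(t);\phi)\le(1+\epsilon/\lambda)\int_{\cO}\phi\,d\mu_{t,v}+\int_\Omega\phi\,(r_h+q_h(t)).
\]
Let $h\downarrow0$ and then $\epsilon\downarrow0$. Since \eqref{Pbound} provides an integrable majorant in $t$, Fatou's lemma gives \eqref{fenchel}.

By \eqref{green} and $|z|\le\Lambda$,
\[
\int_{\partial\Omega}(g-\tr v)\cdot z_h^\nu\le P_{g(t)}(z_h,v;1-\eta_k)+\Lambda\int_\Omega(1-\eta_k)\,d|Dv|.
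\]
Integrate in time, apply \eqref{fenchel}, and let $k\to\infty$ to obtain \eqref{bfenchel}.
\end{proof}

For a flux $z$ of $u$ with $f^*(z)\in L^1$, define
\begin{align*}
M_{s,\tau}(\phi)&=\int_s^\tau\Big(\int_{\cO}\phi\,d\mu_{t,u}+\int_\Omega\phi f^*(z)\Big)dt,\\
\Pi_{s,\tau}(\phi)&=E_\phi(s)-E_\phi(\tau)-\int_s^\tau\!\!\int_\Omega z\cdot(u\otimes\nabla\phi)+\int_s^\tau\!\!\int_{\partial\Omega}\phi\,g\cdot z^\nu.
\end{align*}
Both are linear in $\phi\in C^1(\cO)$ and additive in the time interval. For weights $\phi$, \eqref{crude} and dominated convergence give, as $k\to\infty$,
\begin{equation}\label{layer}
\Pi_{s,\tau}(\phi(1-\eta_k))\to\int_s^\tau\!\!\int_{\partial\Omega}\phi\,(g-\tr u)\cdot z^\nu,\qquad
M_{s,\tau}(\phi(1-\eta_k))\to\int_s^\tau\!\!\int_{\partial\Omega}\phi\,d\mu_{t,u}\,dt.
\end{equation}

\begin{proposition}\label{prop:identity}
In the setting of Lemma \ref{lem:fenchel}, suppose that $M_{0,T}(1)\le\Pi_{0,T}(1)$. Then, for all $\phi\in C^1(\cO)$ and $0\le s<\tau\le T$,
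\begin{equation}\label{identity}
M_{s,\tau}(\phi)=\Pi_{s,\tau}(\phi)=\lim_{h\downarrow0}\int_s^\tau P_{g(t)}(z_h(t),u(t);\phi)\,dt.
\end{equation}
Moreover,
\begin{equation}\label{besov}
\lim_{h\downarrow0}\frac1h\int_0^T\|u(t+h)-u(t)\|^2\,dt=0.
\end{equation}
\end{proposition}
\begin{proof}
We have
\[
-h\langle\div z_h(t),\phi u(t)\rangle=E_\phi(t)-E_\phi(t+h)+\frac12\int_\Omega\phi\,|u(t+h)-u(t)|^2 .
\]
Consequently, as $h\downarrow0$,
\begin{equation}\label{forward}
\int_s^\tau P_{g(t)}(z_h,u;\phi)\,dt=\Pi_{s,\tau}(\phi)+\frac1{2h}\int_s^\tau\!\!\int_\Omega\phi\,|u(t+h)-u(t)|^2+o(1).
\end{equation}
For a weight $\phi$ the middle term is nonnegative, so \eqref{fenchel} with $v=u$ gives $\Pi_{s,\tau}(\phi)\le M_{s,\tau}(\phi)$. For $\phi=1$ and $(s,\tau)=(0,T)$, the hypothesis then forces equality and \eqref{besov}.

If $0\le\phi\le1$, the number $(M-\Pi)_{0,T}(1)=0$ is the sum of the nonnegative terms
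\[
(M-\Pi)_{0,s}(1),\quad(M-\Pi)_{s,\tau}(\phi),\quad(M-\Pi)_{s,\tau}(1-\phi),\quad(M-\Pi)_{\tau,T}(1).
\]
Each therefore vanishes. Linearity, \eqref{besov} and \eqref{forward} give \eqref{identity}.
\end{proof}

\section{Weak solutions and equivalence}
We first construct the flux. This step does not use \eqref{H}.

\begin{proposition}\label{prop:dual}
Let $u\in\K$ and $u_T\in H$, and put
\[
c=\int_0^TF_t(u)\,dt+\tfrac12\|u_T\|^2-\tfrac12\|u_0\|^2,\qquad L(v)=\langle u_T,v(T)\rangle-\langle u_0,v(0)\rangle-\iint_{\Omega_T}u\cdot\partial_tv.
\]
Suppose that
\begin{equation}\label{V0}
c\le\iint_{\Omega_T}f(x,t,\nabla v)+\Lambda\iint_{\Sigma_T}|v-g|+L(v)\qquad\text{for all }v\in C^1(\overline{\Omega_T};\R^N).
\end{equation}
Then $u$ has a flux $z$ with $f^*(z)\in L^1(\Omega_T)$, $u(0)=u_0$ and $M_{0,T}(1)\le\Pi_{0,T}(1)$.
\end{proposition}
\begin{proof}
On $Y=L^1(\Omega_T;\R^{N\times n})\times L^1(\Sigma_T;\R^N)$ consider the convex Lipschitz functional
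\[
\Psi(\xi,\beta)=\iint_{\Omega_T}f(x,t,\xi)+\Lambda\iint_{\Sigma_T}|\beta-g|.
\]
Put $Av=(\nabla v,v|_{\Sigma_T})$ and $p(y)=\inf_v\{\Psi(y+Av)+L(v)\}$. By \eqref{V0}, $p(0)\ge c$. Hence $p$ is finite, convex and Lipschitz on $Y$, and by the Hahn--Banach theorem it has a subgradient $y^*=(z,-b)\in L^\infty\times L^\infty$ at $0$. Thus $\Psi(y+Av)+L(v)\ge c+y^*(y)$ for all $y$ and $v$. Replacing $y$ by $y-Av$ yields
\[
\Psi(y)-y^*(y)+\big(y^*(Av)+L(v)\big)\ge c .
\]
The bracket is linear in $v$, so it vanishes:
\begin{equation}\label{dualgreen}
\iint_{\Omega_T}z\cdot\nabla v+L(v)=\iint_{\Sigma_T}b\cdot v.
\end{equation}
Now take $y=(\xi,g)$. The supremum of $\iint(z\cdot\xi-f(x,t,\xi))$ over $\xi\in L^1$ is $\iint f^*(z)$, as one sees by maximizing pointwise over finitely many rational matrices and using monotone convergence. Therefore
\begin{equation}\label{dualineq}
c+\iint_{\Omega_T}f^*(z)\le\iint_{\Sigma_T}b\cdot g,
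\end{equation}
and in particular $f^*(z)\in L^1$. By \eqref{dualgreen}, $z$ is a flux of $u$. Comparing \eqref{dualgreen} with \eqref{pargreen}, first for $v$ vanishing on $\Sigma_T$, gives $u(0)=u_0$, $u(T)=u_T$ and then $b=z^\nu$. So \eqref{dualineq} is the required inequality.
\end{proof}

\begin{theorem}\label{thm:main}
Let $f$ be measurable in $(x,t)$, convex in $\xi$, and satisfy \eqref{growth}. Assume that $f$ is independent of $t$ or, more generally, satisfies \eqref{H}. For $u\in\K$ the following are equivalent.
\begin{enumerate}[(i)]
\item $u$ is a variational solution of \eqref{PDE}.
\item $u$ is a weak solution of \eqref{PDE}.
\item $u$ has a flux $z$ with $f^*(z)\in L^1(\Omega_T)$, $u(0)=u_0$, and for $\tau=T$
\begin{equation}\label{energy}
\tfrac12\|u(\tau)\|^2+\int_0^\tau F_t(u)\,dt+\iint_{\Omega_\tau}f^*(z)\le\tfrac12\|u_0\|^2+\iint_{\Sigma_\tau}g\cdot z^\nu.
\end{equation}
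\end{enumerate}
The same fields $z$ serve in (ii) and (iii). Every solution belongs to $C([0,T];H)$ and satisfies \eqref{besov}. For every $\tau\in[0,T]$ it satisfies \eqref{VI}, and \eqref{energy} with equality.
\end{theorem}
\begin{proof}
Note that \eqref{energy} reads $M_{0,\tau}(1)\le\Pi_{0,\tau}(1)$. Under (iii), continuity, \eqref{besov} and equality in \eqref{energy} therefore follow from Lemma \ref{lem:flux} and Proposition \ref{prop:identity}.

(i)$\Rightarrow$(iii). Fix a countable dense subset of $C^1(\overline{\Omega_T};\R^N)$. Choose $\tau_k\uparrow T$ such that \eqref{VI} holds at $\tau_k$ for all its members and $u(\tau_k)$ converges weakly in $H$ to some $u_T$. Estimate $F_t(v)$ by \eqref{Flip} and let $k\to\infty$. This gives \eqref{V0} on the dense subset, hence for all $v$. Apply Proposition \ref{prop:dual}.

(iii)$\Rightarrow$(i). Let $v$ be as in Definition \ref{def:var}. By \eqref{byparts} and \eqref{fenchel} with $\phi=1$,
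\[
\iint_{\Sigma_\tau}g\cdot z^\nu-L_\tau(v)\le\int_0^\tau F_t(v)\,dt+\iint_{\Omega_\tau}f^*(z)
\]
for every $\tau$. Adding \eqref{energy} gives \eqref{VI}.

(iii)$\Rightarrow$(ii). Condition (c) follows from continuity. The identity \eqref{identity} for $\phi\in C_0^\infty(\Omega)$ gives (b) for products $\varphi=\phi(x)\zeta(t)$, and their span is dense in $C_0^\infty(\Omega_T)$. By \eqref{identity} and \eqref{layer},
\[
\int_0^TB_t(u)\,dt=\iint_{\Sigma_T}(g-\tr u)\cdot z^\nu.
\]
Subtract this from \eqref{bfenchel} for $v=u-\varphi$. The result is
\[
\iint_{\Sigma_T}z^\nu\cdot\tr\varphi\le\int_0^T\big(B_t(u-\varphi)-B_t(u)\big)\,dt,
\]
which is (a) by \eqref{pargreen}.

(ii)$\Rightarrow$(iii). For $\varphi\in C_0^\infty(\Omega_T;\R^N)$ the right side of (a) vanishes by Lemma \ref{lem:relax}(iii). Testing with $\pm\varphi$ shows that $z$ is a flux. So $u$ is continuous, and (c) gives $u(0)=u_0$. Choose $\varphi_j\in C_0^\infty(\R^n\times(0,T);\R^N)$ converging to $\tr u-g$ in $L^1(\Sigma_T)$. By (a), \eqref{pargreen} and \eqref{Bbound},
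\[
\iint_{\Sigma_T}z^\nu\cdot\varphi_j\le\Lambda\iint_{\Sigma_T}|g-\tr u+\varphi_j|-\int_0^TB_t(u)\,dt.
\]
In the limit, $\int_0^TB_t(u)\,dt\le\iint_{\Sigma_T}(g-\tr u)\cdot z^\nu$. By \eqref{layer} this means
\[
\lim_{k\to\infty}(M-\Pi)_{0,T}(1-\eta_k)\le0.
\]
Condition (b) and the continuity of $u$ give $(M-\Pi)_{0,T}(\eta_k)=0$. Hence $M_{0,T}(1)\le\Pi_{0,T}(1)$.
\end{proof}

Under \eqref{R} the inclusion for $z$ and the boundary condition take their classical pointwise form, although $\partial_tu$ is not assumed to be a function.

\begin{corollary}\label{cor:classical}
Suppose that $f(\cdot,t,\cdot)$ satisfies \eqref{R} for a.e.\ $t$. Then Theorem \ref{thm:main} applies, and every field $z$ in Definition \ref{def:weak} satisfies
\[
z\in\partial_\xi f(x,t,\nabla u)\ \text{ a.e.\ in }\Omega_T,\qquad(g-\tr u)\cdot z^\nu=f^\infty\big(x,t,(g-\tr u)\otimes\nu\big)\ \text{ a.e.\ on }\Sigma_T.
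\]
\end{corollary}
\begin{proof}
Condition \eqref{H} holds by Lemma \ref{lem:H}. The boundary identity follows from \eqref{identity}, \eqref{layer} and Lemma \ref{lem:relax}(ii). For a compactly supported weight $\phi$ we have
\[
P_{g(t)}(z_h,u;\phi)\le\int_\Omega\phi\,z_h\cdot\nabla u+\Lambda\int_\Omega\phi\,d|D^su|.
\]
Insert this in \eqref{identity}, differentiate in $\tau$, and let $\phi$ run through a countable dense family. For a.e.\ $t$ we get
\[
\big(f(x,t,\nabla u)+f^*(z)-z\cdot\nabla u\big)\Ln\le\Lambda|D^su(t)|\quad\text{in }\Omega.
\]
The right side is singular, so the density on the left is nonpositive. Thus equality holds in Fenchel's inequality, which is the asserted inclusion.
\end{proof}

\section{Existence and stability}
In this section all integrands satisfy the assumptions of Theorem \ref{thm:main}, so we simply speak of solutions. Existence follows from minimizing movements with the energy integrated over each time step; compare \cite{S}.

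\begin{theorem}\label{thm:exist}
For every $u_0\in H$ and $g\in L^1(\Sigma_T;\R^N)$, problem \eqref{PDE} has a solution. Every solution satisfies
\begin{equation}\label{apriori}
\int_0^TF_t(u)\,dt\le K:=\tfrac12\|u_0\|^2+\Lambda\big(|\Omega_T|+\|g\|_{L^1}\big).
\end{equation}
\end{theorem}
\begin{proof}
The bound is \eqref{VI} with $v=0$. For existence fix $k$, and put $t_i=iT/k$ and $I_i=(t_{i-1},t_i]$. Starting from $w_0=u_0$, let $w_i$ minimize
\[
w\mapsto\tfrac12\|w-w_{i-1}\|^2+\int_{I_i}F_t(w)\,dt
\]
over $H$. This functional is convex, lower semicontinuous, coercive and finite at $0$. Minimality and $\langle w_i-w_{i-1},w_i\rangle\ge\frac12\|w_i\|^2-\frac12\|w_{i-1}\|^2$ give, for all $w\in H$,
\begin{equation}\label{step}
\int_{I_i}F_t(w_i)\,dt+\tfrac12\|w_i\|^2-\tfrac12\|w_{i-1}\|^2\le\int_{I_i}F_t(w)\,dt+\langle w_i-w_{i-1},w\rangle.
\end{equation}
Define $u^k=w_i$ on $I_i$. Summing \eqref{step} with $w=0$ bounds both $\frac12\sup_t\|u^k(t)\|^2$ and $\int_0^TF_t(u^k)\,dt$ by $K$. Along a subsequence, $u^k\to u$ weakly* in $L^\infty(0,T;H)$ and $u^k(T)\to u_T$ weakly in $H$. The functional $\int_0^TF_t(\cdot)\,dt$ is convex and, by Fatou's lemma, lower semicontinuous on $L^2(\Omega_T)$. It is therefore weakly lower semicontinuous, and $u\in\K$.

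For $v\in C^1(\overline{\Omega_T};\R^N)$, sum \eqref{step} with $w=v(t_{i-1})$ and use
\[
\sum_{i=1}^k\langle w_i-w_{i-1},v(t_{i-1})\rangle=\langle u^k(T),v(T)\rangle-\langle u_0,v(0)\rangle-\iint_{\Omega_T}u^k\cdot\partial_tv.
\]
By \eqref{Flip} and the Lipschitz bound on $f$, letting $k\to\infty$ gives \eqref{V0}. Proposition \ref{prop:dual} and Theorem \ref{thm:main} show that $u$ is a solution.
\end{proof}

\begin{theorem}\label{thm:stab}
For $i=1,2$ let $u_i$ be a solution for $(f_i,g_i,u_{0,i})$, with common constants $\lambda,\Lambda$, and let $K_i$ be the constant in \eqref{apriori}. Suppose that $|f_1-f_2|\le\epsilon|\xi|+m(x,t)$, where $\epsilon\ge0$ and $m\in L^1(\Omega_T)$. Then
\[
\max_{0\le t\le T}\|u_1(t)-u_2(t)\|^2\le\|u_{0,1}-u_{0,2}\|^2+4\Lambda\|g_1-g_2\|_{L^1}+4\|m\|_{L^1}+\frac{2\epsilon}\lambda(K_1+K_2).
\]
In particular, the solution of \eqref{PDE} is unique.
\end{theorem}
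\begin{proof}
Let $z_i$ be the fluxes from Theorem \ref{thm:main} and $F^i_t$ the energies. Take forward difference quotients of $\langle u_1,u_2\rangle$. The product of the two increments is negligible by \eqref{besov}, so
\[
\langle u_1,u_2\rangle\Big|_0^\tau=\lim_{h\downarrow0}\int_0^\tau\big(\langle\div(z_1)_h,u_2\rangle+\langle\div(z_2)_h,u_1\rangle\big)\,dt.
\]
Apply \eqref{fenchel} with $\phi=1$ to each term, and then the equality in \eqref{energy}. With $j=3-i$, this gives
\begin{align*}
-\langle u_1,u_2\rangle\Big|_0^\tau&\le\sum_{i=1}^2\Big(\int_0^\tau F^i_t(u_j)\,dt+\iint_{\Omega_\tau}f_i^*(z_i)-\iint_{\Sigma_\tau}g_i\cdot z_i^\nu\Big)\\
&=\sum_{i=1}^2\Big(\int_0^\tau\big(F^i_t(u_j)-F^i_t(u_i)\big)\,dt-\tfrac12\|u_i\|^2\Big|_0^\tau\Big).
\end{align*}
Hence
\[
\tfrac12\|u_1-u_2\|^2\Big|_0^\tau\le\sum_{i=1}^2\int_0^\tau\big(F^i_t(u_j)-F^j_t(u_j)\big)\,dt.
\]
Since $f_i\le(1+\epsilon/\lambda)f_j+m$, the definition of the energies and \eqref{Flip} give
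\[
F^i_t(w)-F^j_t(w)\le\tfrac\epsilon\lambda F^j_t(w)+\|m(t)\|_{L^1}+\Lambda\|g_1(t)-g_2(t)\|_{L^1}.
\]
The claim follows from \eqref{apriori}.
\end{proof}

In particular, let $f=f(x,\xi)$, and let $u_\delta$ be the solution for $\sqrt{\delta^2+f^2}$ with the same data as $u$. Then
\[
\max_{0\le t\le T}\|u_\delta(t)-u(t)\|^2\le4\delta|\Omega_T|.
\]
This extends \cite[Theorem 6.4]{E} to all convex $f$ satisfying \eqref{growth}, and replaces weak* convergence by strong convergence with a rate.

\section{Sharpness of the condition in time}
Let $N=1$ and write $x=(x',x_n)$. Let $\psi\in C^1(\R^{n-1}\times\R)$, and let $\alpha,\beta$ be positive continuous functions on $\R^{n+1}$. We consider
\[
f(x,t,\xi)=a(x,t)|\xi|,\qquad a=\begin{cases}\alpha&\text{if }x_n<\psi(x',t),\\ \beta&\text{if }x_n\ge\psi(x',t).\end{cases}
\]

\begin{theorem}\label{thm:sharp}
The following are equivalent. The first three statements are required on every bounded Lipschitz cylinder $\Omega\times(t_1,t_2)$ and for all data.
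\begin{enumerate}[(i)]
\item Condition \eqref{H} holds.
\item Every variational solution is a weak solution.
\item There is at most one variational solution.
\item $(\alpha-\beta)\partial_t\psi\le0$ on the interface $\{x_n=\psi(x',t)\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorems \ref{thm:main} and \ref{thm:stab} show that (i) implies (ii) and (iii).

Assume (iv), and let $\omega$ be a common modulus of continuity of $\alpha,\beta$ on the closed cylinder. By Sard's theorem in one variable and Fubini's theorem, $x_n$ is a regular value of $\psi(x',\cdot)$ for a.e.\ $x$. Fix such an $x$ and $t<s$. If $x$ lies in the $\beta$-phase at time $t$ and in the $\alpha$-phase at time $s$, there is a crossing time in $[t,s]$ with $\partial_t\psi>0$. At that time $\alpha\le\beta$, so $a(x,s)\le a(x,t)+2\omega(s-t)$. The opposite crossing is symmetric, and the estimate is clear if the two phases agree. Lemma \ref{lem:H}(i) gives (i).

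Now suppose that (iv) fails at some point. We construct infinitely many variational solutions with the same data, none of which is a weak solution. The idea is that an advancing interface drags a jump of the solution along, and the jump dissipates more than the relaxed energy accounts for.

\emph{Step 1: choice of the cylinder.} Translate the point to the origin, apply an orthogonal map in $x$, and exchange the names of the phases if necessary. By the implicit function theorem, we may assume that near the origin $a$ has the above form, up to a null set, with
\[
\psi(0,0)=0,\quad\nabla'\psi(0,0)=0,\quad V:=\partial_t\psi(0,0)>0,\quad\alpha_0:=\alpha(0,0)>\beta_0:=\beta(0,0).
\]
Choose $J>0$ with $JV<\min\{\alpha_0-\beta_0,\beta_0\}$. Put $c=\beta_0-JV/4$ and $\kappa=JV/8$. Let $\Omega=Q\times(-r,r)$ with $Q=(-r,r)^{n-1}$, where $|Q|=1$ if $n=1$. For small $r$, and then small $T$, we have $|\psi|<r/2$ and $\partial_t\psi>0$ on $\overline{\Omega_T}$, as well as
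\begin{equation}\label{choice}
c+\kappa\le\beta,\qquad c+J\partial_t\psi\le\alpha,\qquad\bar\beta\sqrt{1+|\nabla'\psi|^2}+\kappa\le c+\tfrac J2\partial_t\psi .
\end{equation}
Here $\bar\beta=\max_{\overline{\Omega_T}}\beta$. Define $U=J\chi_{\{x_n>\psi\}}$, $g=\tr U$ and $u_0=U(0)$.

\emph{Step 2: a strict energy inequality.} The sequence $J\min\{1,j(x_n-\psi)_+\}$ is admissible for $(U(t),g(t))$, and its gradients are supported in the $\beta$-phase. Thus
\[
F_t(U)\le J\bar\beta\int_Q\sqrt{1+|\nabla'\psi|^2}\,dx'.
\]
Also $\frac{d}{dt}\frac12\|U\|^2=-\frac{J^2}2\int_Q\partial_t\psi\,dx'$. By \eqref{choice},
\[
\int_0^\tau F_t(U)\,dt+\tfrac12\|U(\tau)\|^2-\tfrac12\|u_0\|^2\le J(c-\kappa)|Q|\tau.
\]
Let $G=Q\times(r/2,r)$, fix a nonzero $\rho\in C_0^\infty(G\times(T/2,T))$, and put $u=U+\theta\,\partial_n\rho$. The perturbation does not change the left side for $\tau\le T/2$. For $\tau>T/2$ it increases the left side by at most $C|\theta|$ when $|\theta|\le1$, by Lemma \ref{lem:relax}(iii). So for small $|\theta|$ and all $\tau$,
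\begin{equation}\label{slack}
\int_0^\tau F_t(u)\,dt+\tfrac12\|u(\tau)\|^2-\tfrac12\|u_0\|^2\le Jc|Q|\tau.
\end{equation}

\emph{Step 3: $u$ is a variational solution.} For $0<\delta<r/2$ let $\Theta_\delta$ be smooth and nondecreasing, with $\Theta_\delta=0$ on $(-\infty,-\delta]$ and $\Theta_\delta=1$ on $[0,\infty)$. Define
\[
u^\delta=J\Theta_\delta(x_n-\psi)+\theta\,\partial_n\rho,\qquad
\sigma^\delta=\Big(c+J\partial_t\psi\,\big(1-\Theta_\delta(x_n-\psi)\big)+\theta\,\partial_t\rho\Big)e_n.
\]
Then $\div\sigma^\delta=\partial_tu^\delta$ is bounded, and $u^\delta\to u$ in $C([0,T];H)$ as $\delta\to0$. By \eqref{choice}, $|\sigma^\delta|\le a$ for small $|\theta|$, uniformly in $\delta$. The normal trace of $\sigma^\delta$ is $c$ on the top face of $\Omega$, where $g=J$. It vanishes on the side faces, and $g=0$ on the bottom face. Hence $\int_{\partial\Omega}g\,[\sigma^\delta,\nu]=Jc|Q|$.

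Let $v$ be any comparison map in Definition \ref{def:var}. Since $\sigma^\delta\cdot\xi\le f(x,t,\xi)$, formula \eqref{Plimit} along a recovery sequence gives
\[
Jc|Q|-\langle\partial_tu^\delta(t),v(t)\rangle=P_{g(t)}(\sigma^\delta(t),v(t);1)\le F_t(v)
\]
for a.e.\ $t$. Integrate over $(0,\tau)$, integrate by parts in time, and let $\delta\to0$. We obtain
\[
Jc|Q|\tau\le\int_0^\tau F_t(v)\,dt+L_\tau(v).
\]
Together with \eqref{slack} this is \eqref{VI}. Thus $u$ is a variational solution for every small $|\theta|$, and (iii) fails.

\emph{Step 4: $u$ is not a weak solution for $\theta\ne0$.} Suppose that $z$ satisfies Definition \ref{def:weak}. Then $z$ is a flux of $u$ by (a). Take a weight $\phi\in C_0^\infty(G)$ that equals $1$ near the spatial support of $\rho$. Since $u=J$ wherever $\nabla\phi\ne0$,
\[
-\iint_{\Omega_\tau}u\,z\cdot\nabla\phi=-J\iint_{\Omega_\tau}z\cdot\nabla\phi=J\int_\Omega\phi u\,\Big|_0^\tau.
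\]
Condition (b) therefore yields
\[
M_{0,\tau}(\phi)=\Pi_{0,\tau}(\phi)=-\frac12\int_\Omega\phi\,(u-J)^2\Big|_0^\tau=-\frac{\theta^2}2\|\partial_n\rho(\tau)\|^2 .
\]
The right side is negative for some $\tau$. The left side is nonnegative, because $f(x,t,0)=0$ implies $f^*\ge0$. This contradiction shows that (ii) fails.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACM} F.~Andreu, V.~Caselles and J.~M.~Maz\'on, \emph{Parabolic quasilinear equations minimizing linear growth functionals}, Progr. Math. 223, Birkh\"auser, 2004.
\bibitem{AKK} H.~Antil, A.~Kaltenbach and K.~L.~A.~Kirk, Duality-based a posteriori error identities for subgradient flows based on the Br\'ezis--Ekeland--Nayroles principle, arXiv:2608.17845.
\bibitem{A} G.~Anzellotti, Pairings between measures and bounded functions and compensated compactness, \emph{Ann. Mat. Pura Appl.} (4) 135 (1983), 293--318.
\bibitem{BS} L.~Beck and T.~Schmidt, Convex duality and uniqueness for BV-minimizers, \emph{J. Funct. Anal.} 268 (2015), 3061--3107.
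\bibitem{BDSS} V.~B\"ogelein, F.~Duzaar, L.~Sch\"atzler and C.~Scheven, Existence for evolutionary problems with linear growth by stability methods, \emph{J. Differential Equations} 266 (2019), 7709--7748.
\bibitem{BDS} V.~B\"ogelein, F.~Duzaar and C.~Scheven, The total variation flow with time dependent boundary values, \emph{Calc. Var. Partial Differential Equations} 55 (2016), Art. 108.
\bibitem{BD} G.~Bouchitt\'e and G.~Dal Maso, Integral representation and relaxation of convex local functionals on $BV(\Omega)$, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 20 (1993), 483--533.
\bibitem{BE} H.~Brezis and I.~Ekeland, Un principe variationnel associ\'e \`a certaines \'equations paraboliques. Le cas ind\'ependant du temps, \emph{C. R. Acad. Sci. Paris S\'er. A} 282 (1976), 971--974.
\bibitem{CDLP} M.~Carriero, G.~Dal Maso, A.~Leaci and E.~Pascali, Relaxation of the nonparametric Plateau problem with an obstacle, \emph{J. Math. Pures Appl.} (9) 67 (1988), 359--396.
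\bibitem{CF} G.-Q.~Chen and H.~Frid, Divergence-measure fields and hyperbolic conservation laws, \emph{Arch. Ration. Mech. Anal.} 147 (1999), 89--118.
\bibitem{E} T.~Elenius, Characterizations and properties of solutions to parabolic problems of linear growth, arXiv:2505.16747.
\bibitem{GM} W.~G\'orny and J.~M.~Maz\'on, A duality-based approach to gradient flows of linear growth functionals, \emph{Publ. Mat.} 69 (2025), 341--365.
\bibitem{K} N.~Kenmochi, Solvability of nonlinear evolution equations with time-dependent constraints and applications, \emph{Bull. Fac. Education Chiba Univ.} 30 (1981), 1--87.
\bibitem{KS} J.~Kinnunen and C.~Scheven, On the definition of solution to the total variation flow, \emph{Calc. Var. Partial Differential Equations} 61 (2022), Paper No. 40.
\bibitem{KR} J.~Kristensen and F.~Rindler, Characterization of generalized gradient Young measures generated by sequences in $W^{1,1}$ and BV, \emph{Arch. Ration. Mech. Anal.} 197 (2010), 539--598.
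\bibitem{LT} A.~Lichnewsky and R.~Temam, Pseudosolutions of the time-dependent minimal surface problem, \emph{J. Differential Equations} 30 (1978), 340--364.
\bibitem{M} D.~Meyer, Total $\mathbb A$-variation flows, arXiv:2310.15283.
\bibitem{Moll} J.~S.~Moll, The anisotropic total variation flow, \emph{Math. Ann.} 332 (2005), 177--218.
\bibitem{N} B.~Nayroles, Deux th\'eor\`emes de minimum pour certains syst\`emes dissipatifs, \emph{C. R. Acad. Sci. Paris S\'er. A} 282 (1976), 1035--1038.
\bibitem{S} L.~Sch\"atzler, Existence of variational solutions for time dependent integrands via minimizing movements, \emph{Analysis (Berlin)} 37 (2017), 199--222.
\end{thebibliography}
\end{document}
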